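\documentclass[pre,aps,superscriptaddress,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Equations of motion of ``magnetic'' solitons in two-component Bose-Einstein
condensates: explicit form and proof of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the canonical momentum, the Hamiltonian and the Newton equation of a magnetic soliton on
a time-dependent background with arbitrary polarization, stable counterflow and external
potentials. They are elementary functions of the sides and angles of a spherical triangle. We
prove that solutions of the two-component Gross-Pitaevskii system follow this Newton equation
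with relative error $O(\eps+\delta)$, where $\eps$ is the ratio of the soliton's width to the
scale of the background and $\delta$ is the relative difference of the interaction constants.
No relation between $\eps$ and $\delta$ is assumed, and turning points are included. Without
potentials the trajectories agree with those obtained earlier from the Stokes relation. With
potentials they do not, and we give the corrected motion in a harmonic trap and under a
spin-dependent force.
\end{abstract}

\maketitle

\section{Introduction}

A dark soliton that is narrow compared with the surrounding condensate can be assigned a
position, a momentum and an energy, and one expects these quantities to obey the laws of
mechanics. For a one-component Bose-Einstein condensate, such laws were derived by matched
asymptotic expansions \cite{ba} and from conservation of energy \cite{kp}. A miscible mixture
with almost equal interaction constants also carries ``magnetic'' solitons, in which one
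component replaces the other at constant total density. Qu, Pitaevskii and Stringari \cite{qps}
found them for equal densities and components at rest, and calculated their period in a trap from
the local energy. The corresponding canonical momentum is given in Ref.~\cite{pit}. Soliton
profiles on a general uniform background were obtained in Ref.~\cite{ikcp}, and the driven motion
in an immiscible, fully polarized mixture was studied in Ref.~\cite{bres}.

Kamchatnov \cite{kam} proposed a Hamiltonian theory of magnetic solitons on a general evolving
background (see also the review \cite{kam25}). He reconstructed the momentum and the Hamiltonian
from the Stokes relation between the soliton's velocity and width in the absence of potentials,
and assumed that the resulting Newton equation survives when potentials are switched on. This
assumption needs checking: for equal densities it gives a trap frequency smaller by the factor
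$\sqrt{2/3}$ than that of Ref.~\cite{qps}.

Particle laws have been proved for bright solitons, for instance in Ref.~\cite{fgjs}. For dark
solitons, the closest result known to us is that of Holmer and Malik \cite{hm}. They treat a
one-component condensate in a field coupled to the momentum density, so that the background stays
uniform, and they require the density at the soliton to stay away from zero. A trapped magnetic
soliton presents three further difficulties. The background changes by an amount of order one,
one component vanishes at each turning point, and the constant-density model is itself a singular
limit of the Gross-Pitaevskii system.

In this paper we first calculate the momentum and the Hamiltonian on an arbitrary modulationally
stable background, Eqs.~(\ref{p}) and (\ref{H}). We transform the Hamilton equations to the
Newton equation (\ref{newton}), which replaces that of Ref.~\cite{kam} and contains the law of
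Ref.~\cite{qps} as a particular case. We then prove in Sec.~\ref{sec:proof} that it governs
solutions of the full Gross-Pitaevskii system.

\section{Basic equations}

Let $\alpha_1>\alpha_2>0$ be the intra- and inter-component interaction constants, and put
$$
2g=\alpha_1+\alpha_2,\qquad \delta g=\alpha_1-\alpha_2,\qquad \delta=\delta g/2g .
$$
We absorb the factor $\delta g/2$ into the densities. The Gross-Pitaevskii system becomes
\begin{equation}\label{gp}
i\psi_{j,t}+\tfrac12\psi_{j,xx}=
\left[\delta^{-1}(|\psi_1|^2+|\psi_2|^2)\pm(|\psi_1|^2-|\psi_2|^2)+V_j(x,t)\right]\psi_j ,
\end{equation}
where the upper sign always refers to $j=1$ and the lower one to $j=2$. The background has
densities $n_j>0$, phases $S_j$ and velocities $v_j=S_{j,x}$, which obey the dispersionless
equations
\begin{equation}\label{hydro}
n_{j,t}+(n_jv_j)_x=0,\qquad
S_{j,t}+\tfrac12v_j^2+\delta^{-1}(n_1+n_2)\pm(n_1-n_2)+V_j=0 .
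\end{equation}
Any smooth solution of the two continuity equations is such a background for suitable
potentials. We use the notation
\begin{equation}
\rho=n_1+n_2,\quad c=\sqrt\rho,\quad w=\frac{n_1-n_2}{\rho},\quad
\bar v=\frac{n_1v_1+n_2v_2}{\rho},\quad v=v_2-v_1,\quad \sigma=\frac{v}{2c}.
\end{equation}
Here $c$ is the spin sound velocity of the balanced mixture; in the original units
$c^2=\delta g\,\rho/2$. We assume $|\sigma|<1$, which is the condition of modulational stability
for $\delta\to0$.

As in Ref.~\cite{lm}, we divide by the background, $\psi_j=\sqrt{n_j}\,e^{iS_j}u_j$. The
potentials drop out, and we get exactly
\begin{equation}\label{u}
i(u_{j,t}+v_ju_{j,x})+\frac{(n_ju_{j,x})_x}{2n_j}=
\left[\delta^{-1}(\eta_1+\eta_2)\pm(\eta_1-\eta_2)-Q_j\right]u_j ,
\end{equation}
where $\eta_j=n_j(|u_j|^2-1)$ and $Q_j=(\sqrt{n_j})_{xx}/(2\sqrt{n_j})$.

\section{Soliton solution}

Let the background be uniform and $u_j=U_j(x-Vt)$. In the limit $\delta\to0$ the total density is
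constrained, and the term with $\delta^{-1}$ is replaced by a Lagrange multiplier $\Pi$:
\begin{equation}\label{profile}
\tfrac12U_j''-i(V-v_j)U_j'=(\Pi\pm\rho s)U_j,\qquad \eta_1=-\eta_2=\tfrac12\rho s .
\end{equation}
We parameterize the velocity by $q$,
\begin{equation}\label{q}
V=\bar v+c(q+w\sigma),\qquad\text{so that}\qquad V-v_j=c(q\pm\sigma).
\end{equation}
For the phases $\vphi_j=\arg U_j$, Eq.~(\ref{profile}) gives
\begin{equation}\label{phase}
\vphi_j'=(V-v_j)\left(1-|U_j|^{-2}\right).
\end{equation}
Multiplying Eq.~(\ref{profile}) by $n_j\bar U_j'$, taking real parts and summing over $j$, we
eliminate $\Pi$ and find the integral
\begin{equation}\label{first}
n_1|U_1'|^2+n_2|U_2'|^2=\rho^2s^2 .
\end{equation}
With Eq.~(\ref{phase}) it takes the form
\begin{equation}\label{s}
s'^2=4c^2s^2\left[\kappa^2-2(w-\sigma q)s-s^2\right],\qquad
\kappa^2=1-w^2-\sigma^2-q^2+2w\sigma q .
\end{equation}
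Conversely, Eqs.~(\ref{phase}) and (\ref{s}) imply Eq.~(\ref{profile}) for a nonconstant $s$ and
a suitable $\Pi$.

Exponentially localized solitons exist for $\kappa^2=(1-w^2)(1-\sigma^2)-(q-w\sigma)^2>0$, and we
take $\kappa>0$. This is precisely the condition that $w,\sigma,q$ be the cosines of the sides of
a spherical triangle. Its opposite angles $A,B,C\in(0,\pi)$ are given by
\begin{equation}\label{angles}
\cot A=\frac{w-\sigma q}{\kappa},\qquad \cot B=\frac{\sigma-qw}{\kappa},\qquad
\cot C=\frac{q-w\sigma}{\kappa}.
\end{equation}
The positive solution of Eq.~(\ref{s}) is
\begin{equation}
s=\frac{\kappa\sin A}{\cosh\tau+\cos A},\qquad \tau=2c\kappa(x-Vt).
\end{equation}
The negative solution is obtained by exchanging the labels of the components, so it need not be
considered separately. The wave functions are
\begin{equation}\label{U}
U_1=\frac{\sinh\frac12[\tau-i(B+C)]}{|\cosh\frac12(\tau+iA)|},\qquad
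U_2=\frac{\sinh\frac12[\tau+i(B-C)]}{|\cosh\frac12(\tau+iA)|}.
\end{equation}
Indeed, the relations $|U_j|^2=1\pm s/(1\pm w)$ and Eq.~(\ref{phase}) follow from the identities
$$
\cos A+\cos B\cos C=w\sin B\sin C,\qquad \kappa\sin A=(1-w^2)\sin B\sin C,
$$
$$
\kappa\sin(B\pm C)=(q\pm\sigma)(1\mp w)\sin B\sin C .
$$
These are the solitons of Ref.~\cite{ikcp}, written in a form that depends smoothly on all
parameters. The function $U_1$ never vanishes. The function $U_2$ vanishes only at the center of
the ``black'' soliton, $q=\sigma$, for which Eq.~(\ref{profile}) holds by continuity.

The phase jumps and the number of exchanged atoms are
\begin{equation}\label{jumps}
\Delta_1=\pi-B-C,\qquad \Delta_2=B-C-\pi,\qquad \cN=\int\eta_1\,dx=\frac{\rho A}{2c}.
\end{equation}
For $q<\sigma$ the increment of $\vphi_2$ is $\Delta_2+2\pi$. We keep the smooth branch
(\ref{jumps}) for all $q$. Finally, Eq.~(\ref{s}) gives $(s'/s)'=-4c^2[(w-\sigma q)s+s^2]$, and
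integration over the line yields
\begin{equation}\label{s2}
\int\rho^2s^2\,dx=\rho c\left[\kappa-(w-\sigma q)A\right].
\end{equation}

\section{Hamilton equations}

We define the momentum and the energy relative to the background, in the spirit of
Refs.~\cite{kp,pit}:
\begin{gather*}
p=p_1+p_2,\qquad p_j=n_j\int\im(\bar U_jU_j')\,dx-n_j\Delta_j,\\
H=\frac12\int\Big(\sum_jn_j|U_j'|^2+\rho^2s^2\Big)dx+\sum_jv_jp_j .
\end{gather*}
Equation (\ref{phase}) gives $p_j=\pm(V-v_j)\cN-n_j\Delta_j$. With Eqs.~(\ref{first}),
(\ref{jumps}) and (\ref{s2}) we obtain
\begin{gather}
p=\rho\left[C+\sigma A-w(\pi-B)\right],\label{p}\\
H=\bar v\,p+\rho c\left[\kappa-w(1-\sigma^2)A+\sigma(1-w^2)(\pi-B)\right].\label{H}
\end{gather}
The Lagrangian $L=Vp-H$ equals
\begin{equation}\label{L}
L=\rho c\left[(w+\sigma q)A+(\sigma+qw)(B-\pi)+(q+w\sigma)C-\kappa\right].
\end{equation}
Up to sign, it is the Boussinesq moment of the soliton, which is known to appear in the soliton
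limit of the Whitham equations \cite{bmr}.

Differentiation of Eq.~(\ref{angles}) gives
$$
\kappa\,dA=-dw+\frac{q-w\sigma}{1-\sigma^2}\,d\sigma+\frac{\sigma-qw}{1-q^2}\,dq ,
$$
and two more formulas follow by cyclic permutation of the pairs $(A,w)$, $(B,\sigma)$, $(C,q)$.
They imply the identities
\begin{gather}
(w+\sigma q)\,dA+(\sigma+qw)\,dB+(q+w\sigma)\,dC=d\kappa,\label{I1}\\
dC+\sigma\,dA+w\,dB=-\frac{\kappa}{1-q^2}\,dq .\label{I2}
\end{gather}
Let us introduce the fluxes and the difference of the Bernoulli constants in the soliton's frame,
$$
J_j=n_j(v_j-V),\qquad
\mu=2(n_1-n_2)+\tfrac12(V-v_1)^2-\tfrac12(V-v_2)^2=2c^2(w+\sigma q).
$$
Then $L=\cN\mu+\sum_j\Delta_jJ_j-\rho c\kappa$, and Eq.~(\ref{I1}) gives
\begin{equation}\label{dL}
dL=\cN\,d\mu+\sum_j\Delta_j\,dJ_j+\rho\left[(w+\sigma q)A-3\kappa\right]dc .
\end{equation}
In particular, $\prt L/\prt V=\cN v-\sum_jn_j\Delta_j=p$. By Eq.~(\ref{I2}), the soliton's mass is
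\begin{equation}\label{mass}
\frac{\prt p}{\prt V}=-\frac{\rho\,\kappa}{c\,(1-q^2)}<0 .
\end{equation}
Hence Eq.~(\ref{p}) determines $q$ as a function of $p$. If the background fields are evaluated at
the soliton's position $x$, then $H=H(p,x,t)$, and the Hamilton equations are equivalent to the
Lagrange equation $\dot p=\prt L/\prt x$ with $V=\dot x$. For the moment these equations are a
definition. Their validity is proved in Sec.~\ref{sec:proof}.

\section{Newton equation}

Let a dot denote the derivative along the path, and let $x$-derivatives be taken at fixed $V$.
From $p=\cN v-\sum_jn_j\Delta_j$ and Eq.~(\ref{dL}) we get
$$
\dot p-L_x=v\dot\cN-\sum_jn_j\dot\Delta_j+\cN(\dot v-\mu_x)-\sum_j\Delta_j(\dot n_j+J_{j,x})
+\rho\left[3\kappa-(w+\sigma q)A\right]c_x .
$$
Equations (\ref{hydro}) give $\dot n_j+J_{j,x}=0$ and $\dot v-\mu_x=(V_1-V_2)_x$. By
Eqs.~(\ref{jumps}) and (\ref{I2}),
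$$
v\dot\cN-\sum_jn_j\dot\Delta_j=-\frac{\rho\kappa\,\dot q}{1-q^2}+c\sigma A\,\dot c ,
$$
and the continuity equation for $\rho$ gives $\dot c=c(q+w\sigma)c_x-\frac12c\bar v_x$.
Collecting the terms, we arrive at the Newton equation
\begin{equation}\label{newton}
\begin{split}
&\frac{dx}{dt}=\bar v+c\,(q+w\sigma),\\
&\frac{\kappa}{1-q^2}\frac{dq}{dt}=\frac{A}{2c}(V_1-V_2)_x+
\left[3\kappa-w(1-\sigma^2)A\right]c_x-\frac{\sigma A}{2}\,\bar v_x .
\end{split}
\end{equation}
It is regular at the black soliton. We now consider three particular cases.

If $V_1=V_2$, $\rho=\mathrm{const}$ and $\bar v=0$, then $q$ is conserved, and
$\dot x=\frac12vw+\mathrm{const}$. Up to the scaling of $x$, this is the potential-free law of
Ref.~\cite{kam}. The momentum proposed there has $\prt p/\prt V\propto-\kappa$, which differs from
Eq.~(\ref{mass}) by the factor $1-q^2$. This factor is constant along potential-free
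trajectories, so they cannot detect it. It matters as soon as a force changes $q$. The terms with
$\rho_x/\rho$, omitted from the wave equations in Ref.~\cite{kam}, also contribute to the force at
leading order.

In a harmonic trap $V_1=V_2=\omega_0^2x^2/2$, the background at rest has
$\rho=\rho_0-\delta\omega_0^2x^2/2$ and $\rho w=\mathrm{const}$. The motion for any amplitude
follows from conservation of $H$:
\begin{equation}\label{trap}
c^3(\kappa-wA)=\mathrm{const},\qquad \kappa^2=1-w^2-\frac{\dot x^2}{c^2},\qquad
\cot A=\frac{w}{\kappa}.
\end{equation}
Let $w=\cos\theta$ at the center of the trap. For a soliton at rest there, $A=\theta$ and
$\kappa=\sin\theta$. Linearization of Eq.~(\ref{newton}) gives
$\ddot x=\frac12(3-\theta\cot\theta)\rho_x$, so the frequency of small oscillations is
\begin{equation}\label{freq}
\omega^2=\frac{\delta g}{4g}\,(3-\theta\cot\theta)\,\omega_0^2,\qquad 0<\theta<\pi .
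\end{equation}
For $w=0$, Eqs.~(\ref{trap}) and (\ref{freq}) reduce to the results of Ref.~\cite{qps}, which were
compared there with numerical solutions. The formula $\omega^2=(1+w^2)(\delta g/2g)\,\omega_0^2$
of Ref.~\cite{kam} must be replaced by Eq.~(\ref{freq}). The frequency is not even in $w$: a dip
in the majority component ($\theta>\pi/2$) oscillates faster than a dip in the minority
component.

If $V_1=-V_2=kx$ with $k>0$, the background at rest has $\rho=\mathrm{const}$ and $w=-kx/\rho$.
Reference \cite{kam} predicts oscillations around $x=0$. Equation (\ref{newton}) gives instead
$\dot q=kA(1-q^2)/(c\kappa)>0$, so there are no oscillations. A soliton released at $x=0$ starts
with acceleration $\pi k/2$, and conservation of energy gives
\begin{equation}
\sqrt{1-q^2}\,(\sin A-A\cos A)=1,\qquad w=\sqrt{1-q^2}\,\cos A .
\end{equation}
Thus $A$ grows from $\pi/2$ to $\pi$. Since $\dot q\ge(\pi k/2c)\sqrt{1-q^2}$, this takes a time
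less than $c/k$. At $x=\rho/\pi k$ the soliton reaches the local spin sound velocity
$c\sqrt{1-\pi^{-2}}$. Its amplitude $s(0)$ then tends to $2/\pi$ rather than to zero, and its
tails become algebraic.

\section{Validity of the Newton equation}\label{sec:proof}

We fix $T>0$ and consider times $0\le t\le T/\eps$. We make two assumptions, with all bounds
uniform in $\eps$ and $\delta$.

(i) The fields $n_j,v_j$ solve Eqs.~(\ref{hydro}) and are \emph{slow}: they are functions of
$(\eps x,\eps t)$, bounded together with all derivatives in these variables. They may otherwise
depend on $\eps$ and $\delta$. As functions of $\eps x$, the derivatives $\prt n_j/\prt(\eps x)$
are bounded in every Sobolev space $H^k(\mathbb R)$. Moreover, $n_j\ge n_*>0$ and
$|\sigma|\le\sigma_*<1$.

(ii) The pair $x_s(t),q(t)$ solves Eq.~(\ref{newton}), and $\kappa\ge\kappa_*>0$ along it.

For each fixed $\eps$ and $\delta$, the potentials are taken bounded with all derivatives. The
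last two examples satisfy (i), with $\eps=\sqrt\delta\,\omega_0$ and $\eps=k$ respectively, if the
potentials are flattened outside the interval visited by the soliton before either density
vanishes. We write $U_j(x;t)$ for the profile (\ref{U}) centered at zero, with parameter $q(t)$
and with the background taken at $(x_s(t),t)$.

\medskip
\noindent{\bf Theorem.} {\it There are $K,\eps_0>0$, depending only on $T$ and the bounds in
{\rm(i)} and {\rm(ii)}, with the following property. Let
$u_j(x,0)=U_j(x-x_s(0);0)+r_j(x)$ with $r_j\in\bigcap_kH^k$, and put
$$
d=\|r_1\|_{H^1}+\|r_2\|_{H^1}+\delta^{-1/2}\|(\eta_1+\eta_2)(\cdot,0)\|_{L^2}.
$$
If $\eps+\delta+d\le\eps_0$, then the solution of Eq.~{\rm(\ref{gp})} exists for
$0\le t\le T/\eps$, and there is a function $\tilde x(t)$ such that
\begin{equation}\label{main}
\eps|\tilde x-x_s|+\frac{\|\eta_1+\eta_2\|_{L^2}^2}{\delta}
+\sum_j\Big(\big\||u_j|^2-|U_j|^2\big\|_{H^1}^2+
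\big\|\im(\bar u_ju_{j,x}-\bar U_jU_j')\big\|_{L^2}^2\Big)\le K(\eps+\delta+d),
\end{equation}
where $U_j=U_j(x-\tilde x(t);t)$. The trajectory may pass through black solitons.}
\medskip

The data $u_j=U_j\,[\rho/(n_1|U_1|^2+n_2|U_2|^2)]^{1/2}$ have $d=O(\eps)$. For them, the soliton
travels distances of order $1/\eps$ with a position error $O(1+\delta/\eps)$.

The proof uses the energy-momentum method \cite{gss}, which was applied to gray solitons of the
balanced Landau-Lifshitz model in Ref.~\cite{lg}. As in Ref.~\cite{bgss}, the momentum is defined
through a phase jump, and as in Ref.~\cite{mmt}, it is given a variable weight. Below,
$O(\cdot)$ and $\lesssim$ are uniform in $\eps$, $\delta$ and $t$.

The difference between $\psi_j$ and $\sqrt{n_j}e^{iS_j}U_j(x-x_s(0);0)$ solves a nonlinear
Schr\"odinger system with smooth bounded coefficients and a source in every $H^k$. By the usual
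contraction argument it exists locally in every $H^k$, and it continues as long as it stays
bounded. It is therefore enough to prove a priori estimates, and all integrations by parts below
are legitimate.

\subsection{Hamiltonian form in the mass coordinate}

Put $n=n_2$ and $\nu=n_1/n_2$, and define the coordinate $y$ by $dy=n(dx-v_2\,dt)$. The background
is a slow function of $(y,t)$, and $\nu_t=(n\nu v)_y$. As long as $u_1\ne0$, we set
$$
N=\nu(|u_1|^2-1),\qquad M=|u_2|^2-1,\qquad \vphi=\arg u_1 .
$$
Equations (\ref{u}) become $N_t=\cH_\vphi$, $\vphi_t=-\cH_N$, $iu_{2,t}=\cH_{\bar u_2}$, where
subscripts on $\cH$ denote variational derivatives, $\cH=\int(h-Q_1N-Q_2M)\,dy$, and
\begin{equation}\label{h}
h=\frac{n(N+M)^2}{2\delta}+\frac{n(N-M)^2}{2}
+\frac{n^2}{2}\left[|u_{2,y}|^2+(\nu+N)\vphi_y^2+\frac{(N_y-\beta N)^2}{4(\nu+N)}\right]
-nvN\vphi_y .
\end{equation}
Here $\beta=\nu_y/\nu=O(\eps)$. We denote the coefficients by $a=(n,\nu,v,\beta)$ and pass to the
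unknown
$$
\Psi=(\eta,\vphi,\zeta),\qquad \eta=N+M,\qquad \zeta=u_2e^{-i\vphi}.
$$
The equations then read
\begin{equation}\label{ham}
\Omega(\Psi_t,\cdot)=d\cH,\qquad
\Omega=\int\left(d\eta\wedge d\vphi+2\,d\re\zeta\wedge d\im\zeta\right)dy .
\end{equation}
The density $h$ is regular at $\zeta=0$, and its part quadratic in $\Psi_y$ is positive definite.
The parameter $\delta$ enters only through $n\eta^2/2\delta$.

Let $\Phi$ be a smooth function equal to a branch of $\arg\zeta$ outside the soliton's core. We
define the momentum by
\begin{equation}
P=\int\varpi\,dy,\qquad \varpi=\eta\vphi_y+\im(\bar\zeta\zeta_y)-\Phi_y .
\end{equation}
It does not depend on the values of $\Phi$ inside the core, and $dP=-\Omega(\Psi_y,\cdot)$.
Outside the core, $\varpi=\eta\vphi_y+M\Phi_y$.

For constant coefficients $a=(n,\nu,v,0)$ and $W=n(V-v_2)$, the profile (\ref{U}) defines a field
$\Psi^s=(0,\vphi^s,Z)$. By Eq.~(\ref{profile}), it is a critical point of $\int(h-W\varpi)\,dy$
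among fields with $\eta=0$. The critical value is $\Lambda(a,W)=-L$, and the momentum is
$P^s=p/n$. Consequently,
\begin{equation}
\prt_W\Lambda=-P^s,\qquad \prt_a\Lambda=\int h_a\,dy,\qquad \prt_WP^s<0 ,
\end{equation}
where $\prt_a$ refers to $n,\nu,v$, and the inequality is Eq.~(\ref{mass}). Let $Y(t)$ be the mass
coordinate of $x_s(t)$, so that $\dot Y=W$. From now on, $\Psi^s$ is taken with the parameters of
this reference trajectory, which range over a compact set. Lagrange equations are invariant under
changes of coordinate, so Eq.~(\ref{newton}) gives
\begin{equation}\label{ref}
\dot P^s=-a_y\cdot\prt_a\Lambda,\qquad
\dot\Lambda=(a_t+Wa_y)\cdot\prt_a\Lambda-\dot WP^s .
\end{equation}

\subsection{Coordinates near the soliton}

Let $0\le\chi(z)\le1$ be smooth, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Choose a
function $\vartheta(z)$, smooth in $z$ and in the parameters, that equals $\arg Z$ for $|z|\ge1$
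and has total increment $\Delta_2-\Delta_1$. This is possible by Eq.~(\ref{U}). With $z=y-X(t)$ we
write
\begin{equation}\label{chart}
\vphi=\vphi^s+f_0,\qquad
\zeta=e^{i\gamma(t)+i(1-\chi)f_2}\left[Z+e^{i\vartheta}(f_1+i\chi f_2)\right],\qquad
\Phi=\gamma+\vartheta+f_2 .
\end{equation}
The real functions $f_1,f_2$ are regular coordinates for $\zeta$ near $Z$. They are Cartesian for
$|z|\le1$ and polar for $|z|\ge2$. The function $f_0$ matters only modulo constants. Put
$f=(f_0,f_1,f_2)$, $F=(\eta,f)$ and
$$
\|f\|^2=\int(|f_z|^2+f_1^2)\,dz+\int_{-2}^2f_2^2\,dz,\qquad
\|F\|^2=\|f\|^2+\int(\eta_z^2+\delta^{-1}\eta^2)\,dz .
$$
Compactly supported $f$ are dense in this norm. Hence the first variation at the soliton vanishes
on all $f$ of finite norm.

Let $\Theta^1,\Theta^2$ be the $(f_1,f_2)$-components of the vectors $Z_z$ and $iZ$. They are
linearly independent on $[-1,1]$, since $|Z|$ is not constant there. By the implicit function
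theorem, we can fix $X$ and $\gamma$ near the soliton by the conditions
\begin{equation}\label{orth}
\int\chi\,\Theta^l\cdot(f_1,f_2)\,dz=0,\qquad l=1,2 .
\end{equation}

We also need a slow weight $b(y,t)$ with two properties. It equals $W(t)$ for $|y-Y|\le l_0/\eps$,
with a fixed $l_0>0$. Also, $\kappa^2$, calculated with the local coefficients $a(y,t)$ and the
velocity $b(y,t)$, is bounded below by a positive constant. Since $\kappa^2$ is concave in the
velocity, such a weight is obtained by interpolating, with a slow cutoff, between $W(t)$ and the
velocity corresponding to $q=w\sigma$. We define
\begin{gather*}
G=\int(h-b\varpi)\,dy,\qquad e_G=G-\Lambda,\qquad e_P=P-P^s,\qquad e_X=\eps(X-Y),\\
D=\eps+\delta+\|F\|^2+|e_P|+|e_X| .
\end{gather*}
At $t=0$ we have $\|F\|+|e_G|+|e_P|+|e_X|\lesssim\eps+d$. We work on the maximal time interval on
which $D\le D_0$, where $D_0$ is a small constant. On this interval $u_1\neq0$, and $b=W$ for
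$|z|\le l_0/2\eps$.

We shall repeatedly use the following \emph{expansion rule}. Apart from the explicit term with
$\eta^2/\delta$, the densities $h$, $h_a$, $\varpi$ are polynomials of degree at most two in
$F_z$. Their coefficients are smooth functions of $\eta$, $f_1$ and, only for $|z|\le2$, of $f_2$.
These arguments are $O(\|F\|)$ in the maximum norm. The densities also vanish to second order on
the unperturbed background. Their Taylor expansions in $F$ therefore have these properties:
\begin{itemize}
\item The coefficients of the terms of order zero and one decay exponentially in $z$. Freezing the
slow coefficients in these terms at $y=Y$ makes an error $O(\eps+|e_X|)$.
\item After integration by parts, the terms linear in $\eta$ and $\eta_z$ are
$O(\|\eta\|_{L^2})$, and $\|\eta\|_{L^2}\le\delta^{1/2}\|F\|\le D$.
\item The integral of the remainder of order $k=2,3$ is $O(\|F\|^k)$.
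\end{itemize}

Let $\cB$ be the Hessian of $\int(h-W\varpi)\,dy$, and let $\ell=dP$. Both are taken at the
soliton, with frozen coefficients and $\eta=0$. Let $\xi^W$ and $\xi^a$ be the vectors
$\prt_W\Psi^s$ and $\prt_a\Psi^s$ in the coordinates (\ref{chart}). Differentiating the
criticality condition with respect to the parameters, we find
\begin{equation}\label{Bid}
\cB(f,\xi^W)=\ell(f),\qquad \cB(f,\xi^a)=-d\Big(\int h_a\,dy\Big)(f).
\end{equation}
The expansion rule gives
\begin{equation}\label{ell}
\ell(f)=e_P+O(\delta^{1/2}\|F\|+\|F\|^2)=O(D).
\end{equation}

\subsection{Lower bound for the energy}

\noindent{\bf Lemma 1.} {\it If $f\ne0$ satisfies $\ell(f)=0$ and Eq.~{\rm(\ref{orth})}, then
$\cB(f,f)>0$.}

\smallskip
\noindent{\it Proof.} First let $q\ne\sigma$. Then $s$ and the two phase gradients can serve as
coordinates, and the functional is quadratic in the phase gradients. Completing the squares leaves
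\begin{equation}\label{red}
\int\frac{\rho\left\{s_x^2+4c^2s^2[\kappa^2-2(w-\sigma q)s-s^2]\right\}}{8[1-(w+s)^2]}\,dx .
\end{equation}
The Hessian of this functional is a Sturm-Liouville form whose zero mode $s'$ has exactly one
zero. Thus $\cB$ has at most one negative direction. Since $\cB(\xi^W,\xi^W)=\prt_WP^s<0$, the form
$\cB$ is nonnegative on the $\cB$-orthogonal complement of $\xi^W$, which is $\ker\ell$.
Equivalently,
$$
\cB(f,f)+\ell(f)^2/|\prt_WP^s|\ge0\qquad\text{for all }f .
$$
This inequality extends to $q=\sigma$ by continuity in the parameters.

Now let $q$ be arbitrary, and suppose that $\ell(f)=\cB(f,f)=0$. The Cauchy-Schwarz inequality for
the last form gives $\cB(f,\cdot)=0$, so $f$ solves the linearized profile equations. The equation
for $f_0$ can be integrated once, and the constant vanishes because $\|f\|<\infty$. Eliminating
$f_{0,z}$ leaves a regular second-order system for $(f_1,f_2)$ on the whole line. For $z>2$, polar
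coordinates are valid for every $q$. There the second phase equation integrates in the same way,
and the variation of $s$ is a decaying solution of the Sturm-Liouville equation, hence a multiple
of $s'$. So $(f_1,f_2)$ is a combination of $\Theta^1$ and $\Theta^2$ for $z>2$, and then
everywhere by uniqueness. Conditions (\ref{orth}) give $f=0$. $\square$

\medskip
\noindent{\bf Lemma 2.} {\it If $D_0$ is small enough, then
$D\lesssim\eps+\delta+|e_G|+|e_P|+|e_X|$.}

\smallskip
\noindent{\it Proof.} Let $\cB^*(F)$ be the Hessian of $G$ at $F=0$, with the actual coefficients
and with $\eta$ included. The expansion rule gives
\begin{equation}\label{taylor}
e_G=\tfrac12\cB^*(F)+O(\eps+|e_X|+\delta^{1/2}\|F\|+\|F\|^3).
\end{equation}
We claim that there is $K_1$ such that, under conditions (\ref{orth}),
\begin{equation}\label{coer}
\cB^*(F)+K_1\ell(f)^2\ge\|F\|^2/K_1\qquad\text{whenever}\quad \eps,\delta,|e_X|\le1/K_1 .
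\end{equation}

The integrand of $\cB^*$ has a simple structure. On the unperturbed background, it is a positive
definite form in $(\eta_y,M_y)$, plus a form in $(\eta,M,\vphi_y,\Phi_y)$, plus terms of relative
size $O(\eps)$. For $\eta=0$ the second form is positive definite, by Eq.~(\ref{red}) and the
choice of $b$. For small $\delta$, the term $n\eta^2/\delta$ absorbs the other terms containing
$\eta$. Hence, for $|z|\ge R$ with a fixed large $R$, the integrand of $\cB^*$ dominates a positive
multiple of the integrand of $\|F\|^2$. For $|z|\le R$, it is the sum of $n\eta^2/\delta$, a
positive definite form in $F_z$, and terms containing at most one derivative.

Suppose that Eq.~(\ref{coer}) fails along a sequence with $K_1\to\infty$ and $\|F\|=1$. Passing to
a subsequence, we may assume that the soliton parameters converge and that $F$ converges weakly.
The limit has the form $(0,f)$, since $\|\eta\|_{L^2}\le\delta^{1/2}\to0$. It satisfies
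Eq.~(\ref{orth}), and $\ell(f)=0$ because $\cB^*$ is bounded below. On bounded intervals the
coefficients converge uniformly to the frozen ones, and terms with at most one derivative converge
by compactness. Lower semicontinuity and positivity for $|z|\ge R$ then give $\cB(f,f)\le0$. By
Lemma 1, $f=0$. The terms with at most one derivative on $|z|\le R$ therefore tend to zero, and
the remaining terms give $\liminf\cB^*(F)>0$. This is a contradiction.

The lemma follows from Eqs.~(\ref{ell}), (\ref{taylor}) and (\ref{coer}) by Young's inequality.
$\square$

\subsection{Balance of energy and momentum}

The terms with $Q_j$ in Eq.~(\ref{ham}) only rotate the phases of the components. They contribute
to $\dot P$ and $\dot G$ integrals of $Q_{j,y}$ multiplied by excess densities and currents, which
are bounded in $L^2$. Since $\|Q_{j,y}\|_{L^2}\lesssim\eps^{5/2}$, these contributions are
$O(\eps^2)$. Apart from them, Eq.~(\ref{ham}) gives the Noether identities
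$$
\frac{d}{dt}\int h\,dy=\int a_t\cdot h_a\,dy,\qquad \varpi_t+\mathcal T_y=-a_y\cdot h_a .
$$
The second identity holds also through zeros of $\zeta$, because
$\eta\vphi_y+\im(\bar\zeta\zeta_y)$ is a regular momentum density and
$(\Phi_y)_t=(\Phi_t)_y$.

We need the flux $\mathcal T$ only where $b_y\ne0$, that is, for $|z|\ge l_0/2\eps$. There, in the
variables $(\eta,\vphi,M,\Phi)$,
$$
\mathcal T=\eta(h_\eta-\prt_yh_{\eta_y})+M(h_M-\prt_yh_{M_y})+\Psi_y\cdot h_{\Psi_y}-h .
$$
This expression vanishes to second order on the background, and $\delta$ occurs in it only through
$n\eta^2/2\delta$. One integration by parts gives $\int b_y\mathcal T\,dy=O(\eps D)$. Similarly,
$\int b_t\varpi\,dy=\dot WP^s+O(\eps D)$. Thus
$$
\dot P=-\int a_y\cdot h_a\,dy+O(\eps D),\qquad
\dot G=\int(a_t+ba_y)\cdot h_a\,dy-\dot WP^s+O(\eps D).
$$
We apply the expansion rule to these integrals, noting that $\beta_y,\beta_t=O(\eps^2)$. The terms
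of order zero cancel against Eqs.~(\ref{ref}). The terms linear in $f$ are given by
Eq.~(\ref{Bid}). As a result,
\begin{equation}\label{bal}
\dot e_P=\cB(f,a_y\cdot\xi^a)+O(\eps D),\qquad
\dot e_G=-\cB\big(f,(a_t+Wa_y)\cdot\xi^a\big)+O(\eps D),
\end{equation}
where $a_y$ and $a_t$ are taken at $y=Y$. We also have $\dot e_X=\eps(\dot X-W)$.

\subsection{Removal of the linear terms}

The right-hand sides of these three equations contain terms of size $\eps\|F\|$, too large for a
direct Gronwall estimate. We show that they are time derivatives, up to $O(\eps D)$.

Call a vector $\xi(z,t)=(\xi_0,\xi_1,\xi_2)$ \emph{admissible} if $\xi_0,\xi_2$ are bounded, if
$\xi_1,\xi_{0,z},\xi_{2,z}$ decay exponentially together with their $z$-derivatives, and if
$\eps^{-1}\xi_t$ obeys the same bounds. By Eq.~(\ref{U}), the vectors $\xi^W$ and $\xi^a$,
multiplied by slow functions of $t$, are admissible.

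\medskip
\noindent{\bf Lemma 3.} {\it For every admissible $\xi$ there is a function $I(t)$ such that
$|I|\lesssim\eps^{-1/2}\|F\|$ and}
\begin{equation}\label{test}
\dot I=\cB(f,\xi)-(\dot X-W)\,\ell(\xi)+O(D).
\end{equation}

\noindent{\it Proof.} In the coordinates (\ref{chart}),
$\Omega=\int(d\eta\wedge df_0+m\,df_1\wedge df_2)\,dz$ with a smooth positive $m$. For $|z|\ge2$
we have $m=2(|Z|+f_1)$ and $dM=m\,df_1$. Let $m_0$ be the value of $m$ at $F=0$. Let $\ell_M$ be
the differential of $\int M\,dy$ at $F=0$, defined on compactly supported vectors. We replace
$\xi$ by
$$
\hat\xi=\chi(\eps z)\,\xi-\ell_M\big(\chi(\eps z)\xi\big)\,\eps\chi_1(\eps z)\,(0,m_0^{-1},0),
$$
where $\chi_1$ is a fixed smooth function with unit integral, supported in $(1,2)$. Then
$\ell_M(\hat\xi)=0$, $\|\hat\xi-\xi\|\lesssim\eps^{1/2}$ and $\|\hat\xi_1\|_{L^1}\lesssim1$. If
$\xi$ is supported in $|z|\le2$, we shall also use the alternative choice $\hat\xi=\xi$. In both
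cases we put
$$
I=\int\left[\eta\,\hat\xi_0+m_0(f_1\hat\xi_2-f_2\hat\xi_1)\right]dz .
$$
The bound on $I$ follows from the Cauchy-Schwarz inequality and
$|f_2(z)|\lesssim(1+|z|^{1/2})\|f\|$. For the same reason, differentiation of $\hat\xi$ and $m_0$
in time contributes only $O(\eps^{1/2}\|F\|)=O(D)$ to $\dot I$.

The rest of $\dot I$ equals $\Omega(F_t,\Xi)$, where $\Xi$ has zero $\eta$-component and
$f$-components $(\hat\xi_0,\,m_0\hat\xi_1/m,\,m_0\hat\xi_2/m)$. Note that
$\|\Xi-\xi\|\lesssim D^{1/2}$. By Eq.~(\ref{chart}),
$$
\Psi_t=F_t-\dot X\,\Psi_y+\dot\gamma\,(0,0,i\zeta)+\Psi^\sharp ,
$$
where $F_t$ is understood as a tangent vector, and $\Psi^\sharp$ comes from the slow change of the
soliton parameters. Equation (\ref{ham}) therefore gives
$$
\Omega(F_t,\Xi)=d(\cH-WP)(\Xi)-(\dot X-W)\,dP(\Xi)+\dot\gamma\int dM(\Xi)\,dy
-\Omega(\Psi^\sharp,\Xi).
$$
We estimate the four terms in turn.

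Since $\Xi$ has no $\eta$-component, the factor $\delta^{-1}$ is absent from the first term. The
potentials $Q_j$ contribute $O(\eps^2)$ to it. The remaining differential, as a functional on
$f$-directions, has norm $O(D^{1/2})$ by the expansion rule. Hence $\Xi$ may be replaced by $\xi$
with an error $O(D)$. The coefficients of the linear terms are then exponentially localized, and
expansion gives $\cB(f,\xi)+O(D)$.

In the second and third terms, $dP(\Xi)=\ell(\xi)+O(D^{1/2})$ and
$\int dM(\Xi)\,dy=\ell_M(\hat\xi)+O(D^{1/2})$. For the last relation we use that
$dM(\Xi)=m_0\hat\xi_1$ exactly for $|z|\ge2$.

The vector $\Psi^\sharp$ is $O(\eps)$, has no $\eta$-component, and its amplitude part decays
exponentially. So the fourth term is $O(\eps)$. Altogether,
\begin{equation}\label{test2}
\dot I=\cB(f,\xi)-(\dot X-W)\ell(\xi)+\dot\gamma\,\ell_M(\hat\xi)
+O\big(D+D^{1/2}(|\dot X-W|+|\dot\gamma|)\big).
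\end{equation}

We first apply this formula to $\hat\xi=\xi=\chi m_0^{-1}(0,-\Theta^l_2,\Theta^l_1)$, $l=1,2$.
Then $I\equiv0$ by Eq.~(\ref{orth}), while
$$
\ell(\xi)=-\int\chi\,\Theta^1\cdot\Theta^l\,dz,\qquad
\ell_M(\xi)=-\int\chi\,\Theta^2\cdot\Theta^l\,dz .
$$
This Gram matrix is uniformly invertible, so $|\dot X-W|+|\dot\gamma|\lesssim D^{1/2}$. For a
general admissible $\xi$ we have $\ell_M(\hat\xi)=0$, and Eq.~(\ref{test2}) now reduces to
Eq.~(\ref{test}). $\square$

\medskip
We can now finish the proof of the theorem. Take $\xi=\xi^W/\prt_WP^s$ in Lemma 3. Then
$\ell(\xi)=1$, and $\cB(f,\xi)=O(D)$ by Eqs.~(\ref{Bid}) and (\ref{ell}). Hence
$$
\dot e_X=-\eps\dot I+O(\eps D).
$$
Each of the two vectors in Eqs.~(\ref{bal}) is $\eps$ times an admissible vector. We subtract from
it a multiple of $\xi^W$ so that $\ell$ vanishes on the result, which changes Eqs.~(\ref{bal}) by
$O(\eps D)$. Lemma 3 then shows that $\dot e_P$ and $\dot e_G$ also have the form
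$\eps\dot I+O(\eps D)$, each with its own $I$. Integrating in time and applying Lemma 2, we obtain
$$
D(t)\lesssim\eps+\delta+d+\eps^{1/2}\|F(t)\|+\eps\int_0^tD(t')\,dt' .
$$
Young's inequality absorbs the term $\eps^{1/2}\|F\|$, and Gronwall's inequality gives
$D\lesssim\eps+\delta+d$ for $t\le T/\eps$. For small $\eps_0$ this is less than $D_0/2$.
Therefore the solution stays bounded, and the estimate holds on the whole time interval.

Finally, let $\tilde x(t)$ be the point with mass coordinate $X(t)$. Then
$\eps|\tilde x-x_s|\lesssim|e_X|$. The quantities $|u_j|^2$ and $\im(\bar u_ju_{j,y})$ differ from
their soliton values by $O(\|F\|+\eps+|e_X|)$ in $H^1$ and $L^2$, respectively. Replacing $z$ by
$n(Y,t)(x-\tilde x)$ in the soliton profile changes them by $O(\eps+|e_X|)$. Since
$\eta_1+\eta_2=n\eta$, this proves Eq.~(\ref{main}). $\square$

\section{Conclusion}

The Stokes relation determines the trajectories of a magnetic soliton in the absence of external
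forces, but it does not determine the soliton's inertia. The momentum (\ref{p}) and the
Hamiltonian (\ref{H}) supply this information for any polarization and any stable counterflow.
The resulting Newton equation (\ref{newton}) has been proved for the two-component
Gross-Pitaevskii system, uniformly in the two small parameters and through the turning points.
Its predictions include the polarization-dependent trap frequency (\ref{freq}) and the
acceleration of a soliton to the spin sound velocity by a spin-dependent force.

The theorem covers a fixed interval of slow time, on which the background is smooth, both
densities are positive, and the soliton is strictly subsonic. It does not describe the edge of the
cloud, or the evolution after $\kappa$ has reached zero. Our last example shows that this can
happen in finite time and at finite amplitude. What becomes of the soliton afterwards remains
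open.

\end{document}
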